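\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Beating Every Single Threshold in\\ Pairwise-Independent Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the single-item prophet inequality when the values are only pairwise independent. For mutually independent values, a single threshold attains the optimal competitive ratio. We prove that this fails under pairwise independence: no single threshold, even a random one, guarantees $0.45$ of the expected maximum, while a simple counting rule guarantees $0.454$. We also show that no rule guarantees more than $0.4664$. The optimal ratio was previously known to lie between about $0.439$ and $0.473$. For random arrival order, the same technique raises the best known guarantee from $0.529$ to $0.567$.
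\end{abstract}

\section{Introduction}

A gambler observes nonnegative random values one at a time and may accept one of them. A rejected value is lost. He is compared with a prophet, who always takes the largest value. If the values are mutually independent, the gambler can obtain half of the prophet's expected reward, and no larger fraction can be guaranteed \cite{KS78}. Samuel-Cahn \cite{SC84} showed that he needs only a single threshold: he fixes a number in advance and accepts the first value that clears it.

Caragiannis, Gravin, Lu and Wang \cite{CGLW21} asked how much of this survives if only every \emph{pair} of values is independent, and gave a guarantee of $\sqrt2-1\approx0.414$. Gupta, Hu, Kehne and Levin \cite{GHKL24} showed that rules which fix one threshold per item in advance cannot beat $2\sqrt5-4\approx0.472$. The best known bounds for general rules are due to Abdallah and Wajc \cite{AW26}. They proved that the optimal ratio lies between $0.439$ and $525/1109\approx0.473$, and that $0.529$ is attainable in random order. Both of their guarantees use a single randomized threshold.

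These bounds leave open whether a single threshold is still optimal, as it is in Samuel-Cahn's theorem. We show that it is not.

\subsection{The Main Results}

Our rule keeps a counter. Each item is worth $0$, $1$, $2$ or $3$ points, depending on its value, and the rule accepts the item that brings the total up to a randomly chosen quota. Mixing this rule with a random threshold gives our main result.

\vspace{0.1in}\noindent\textbf{Theorem 1:} For every pairwise-independent distribution there is a stopping rule that obtains at least $0.454$ of the expected maximum, in every arrival order.

\vspace{0.1in}\noindent Two impossibility results accompany it. Both apply even if the gambler knows the order and the entire joint distribution.

\vspace{0.1in}\noindent\textbf{Theorem 2:} Single-threshold rules, with arbitrary randomization and tie-breaking, cannot guarantee more than $1275/2836<0.4496$. General stopping rules cannot guarantee more than $700/1501<0.4664$.

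\vspace{0.1in}\noindent Thus single thresholds are strictly suboptimal. We do not determine the exact optimal ratio, but the guarantee of Theorem 1 is within three percent of it.

The analysis charges each loss to a pair of items, one of which arrives first and obstructs the other. In random order each obstruction occurs half as often. Changing the parameters then gives the following bound for the prophet secretary problem.

\vspace{0.1in}\noindent\textbf{Theorem 3:} If pairwise-independent values arrive in uniformly random order, a rule that knows only their marginal distributions obtains at least $0.567$ of the expected maximum.

\paragraph*{More related research.}
Under arbitrary correlation no constant ratio is possible; see the survey \cite{HK92}. Pairwise independence does not suffice for a constant ratio on general matroids \cite{DKP24}, although it does for several natural classes \cite{DKP24,GHKL24}.

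Several of our tools are borrowed. Bounding losses by the expected number of colliding pairs is the basic technique in this model \cite{CGLW21,GHKL24}. Comparing the gambler and the prophet tail by tail is also standard (see, e.g., \cite{CSZ21}). We draw a quantile $u$ with density proportional to $1/u$, so that the density cancels the probability of acceptance; Blumrosen and Dobzinski \cite{BD16} use this device for bilateral trade. Our hard instances extend the classical example of a sure value followed by a long shot. They use a standard way of producing pairwise-independent bits from the distribution of their sum (see \cite[Lemma 2.5]{AW26}).

\section{Model}\label{sec:model}

There are $n\ge2$ items with nonnegative, pairwise-independent values $X_1,\dots,X_n$ of finite mean. A \emph{stopping rule} sees the items in their arrival order and accepts at most one, using past and present observations and its own coins. It is \emph{$c$-competitive} if its expected reward is at least $c\cdot E[\max_iX_i]$. The \emph{optimal ratio} $\rho$ is the supremum of all $c$ such that every instance, in every fixed order, has a $c$-competitive rule.

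A \emph{single-threshold rule} draws a number $T$ and a set of items $I$, independently of the values. It accepts the first item $i$ for which $X_i>T$, or $X_i=T$ and $i\in I$. This includes breaking ties by coin flips.

We replace values by \emph{ranks}, with small ranks standing for large values. Let $D$ be the average of the $n$ marginal distribution functions. Using its own independent uniform variables $U_i\in[0,1]$, the rule computes
\[
q_i=n\Big(1-(1-U_i)D(X_i^-)-U_iD(X_i)\Big),
\]
where $D(x^-)$ is the left limit. The ranks are pairwise independent. By the probability integral transform, the rank of a uniformly chosen item is uniform on $[0,n]$. Hence, for all intervals $I,I'\subseteq[0,n]$,
\begin{equation}\label{eq:moments}
\sum_i\Pr[q_i\in I]=|I|,\qquad
\sum_{i\ne j}\Pr[q_i\in I,\ q_j\in I']\le|I|\cdot|I'|,
\end{equation}
where the second sum is over ordered pairs. Our positive results use pairwise independence only through (\ref{eq:moments}).

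For $\ell\in[0,n]$ and a given rule, define
\[
P(\ell)=\Pr[\min_i q_i<\ell],\qquad
A(\ell)=\Pr[\text{the rule accepts an item of rank below }\ell].
\]
The function $P$ is continuous and nondecreasing, with $P(0)=0$ and $P(n)=1$.

\begin{observation}\label{obs:tails}
A rule with $A(\ell)\ge cP(\ell)$ for all $\ell$ is $c$-competitive.
\end{observation}
\begin{proof}
For $y\ge0$ let $\ell=n(1-D(y))$. The events $X_i>y$ and $q_i<\ell$ agree up to probability zero. So the reward exceeds $y$ with probability at least $c\Pr[\max_iX_i>y]$. Now integrate over $y$.
\end{proof}

\section{Warm Up: Single Thresholds}\label{sec:warmup}

We first recover the bound of $0.439$ from \cite{AW26}, in a form that shows what has to be improved. We claim no novelty for this derivation.

For $0<C\le r$, call a rule \emph{$(r,C)$-good} if
\[
A(\ell)\ge\min\{rP(\ell),\,C\}\qquad\text{for all }\ell\in[0,n].
\]
Such a rule keeps pace with the prophet on rare, large values, and may fall behind on common ones. A random threshold covers the common values.

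\begin{proposition}\label{prop:completion}
Mixing an $(r,C)$-good rule with a suitable single-threshold rule gives a $c$-competitive rule, where
\[
\frac1c=\frac1r+\ln\frac rC .
\]
\end{proposition}
\begin{proof}
Let $p=C/r$. With probability $c/r$, run the good rule. With the remaining probability $c\ln(1/p)$, draw $u\in[p,1]$ with density proportional to $1/u$, as in \cite{BD16}. Then accept the first item of rank below $\ell_u=\min\{\ell:P(\ell)=u\}$.

The threshold $\ell_u$ accepts some item with probability $u$. If $u\le P(\ell)$, that item has rank below $\ell$. The mixture therefore satisfies
\[
A(\ell)\ge c\min\{P(\ell),p\}+\int_p^{\max\{P(\ell),p\}}u\cdot\frac cu\,du=cP(\ell),
\]
and Observation \ref{obs:tails} applies.
\end{proof}

Consider the rule that accepts the first item of rank below $x$, where $x<1$. By (\ref{eq:moments}) and Bonferroni's inequality, $P(\ell)\ge\ell-\ell^2/2$. For $\ell\ge x$ this gives $A(\ell)=P(x)\ge x-x^2/2$. For $\ell<x$, an item of rank below $\ell$ is accepted whenever one exists and no item has rank in $[\ell,x)$. Thus
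\[
A(\ell)\ge P(\ell)-\ell(x-\ell)\ge(1-x)P(\ell).
\]
With $x=0.45$ the rule is $(0.55,\,0.34875)$-good, and Proposition \ref{prop:completion} gives $c>0.439$.

Other choices of a random threshold cannot do much better. The next proposition is proved in Appendix \ref{app:threshold}.

\begin{proposition}\label{prop:threshold}
Single-threshold rules cannot guarantee a ratio above $1275/2836<0.4496$.
\end{proposition}

\section{A 0.454-Competitive Stopping Rule}\label{sec:main}

The threshold of Section \ref{sec:warmup} can obstruct a very rare value with probability $x$. In return it may accept an item with probability only $x-x^2/2$, because acceptable items can arrive in pairs and the second one is wasted. We reduce this waste by considering more items, accepting the first of them less often, and keeping some probability for the second and third.

Fix $z_1,z_2,z_3>0$ with $z=z_1+z_2+z_3\le2$. The \emph{Random-Quota rule} is the following:
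\begin{itemize}
\item \textit{Draw a quota $Q$ equal to $1$, $2$ or $3$ with probabilities $\frac12$, $\frac13$ and $\frac16$.}
\item \textit{Give an item $3$ points if its rank is in $I_3=[0,z_3)$, $2$ points if it is in $I_2=[z_3,z_3+z_2)$, $1$ point if it is in $I_1=[z_3+z_2,z)$, and no points otherwise.}
\item \textit{Accept the first item at which the running total of points is at least $Q$.}
\end{itemize}

\begin{theorem}\label{thm:main}
With $(z_1,z_2,z_3)=(0.69,\,0.15,\,0.01)$, the Random-Quota rule is $(0.52,\,0.393575)$-good in every arrival order. Its mixture with a random threshold is $0.454$-competitive.
\end{theorem}

The rule need not know the order. The order may even depend on the realized ranks, as long as it does not depend on $Q$.

We first prove inequalities that hold for every realization and involve only single items and pairs. We then take expectations using (\ref{eq:moments}).

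\subsection{Inequalities for a Fixed Realization}

Fix the ranks and the order, so that only $Q$ is random. Let $a_i$ be the points of item $i$, and write $a(H)=\sum_{i\in H}a_i$. Let $F(s)=\Pr[Q\le s]$. Then $F(0)=0$, $F(1)=\frac12$, $F(2)=\frac56$, and $F(s)=1$ for $s\ge3$. Define
\[
\big(w(a,b)\big)_{a,b=1}^3=\frac16\begin{pmatrix}1&2&3\\2&4&5\\3&5&6\end{pmatrix},
\qquad w(a,0)=w(0,b)=0.
\]

\begin{claim}\label{clm:obstruct}
For every set $H$ of items,
\begin{equation}\label{eq:obstruct}
\Pr[\text{an item of $H$ is accepted}]\ \ge\ F(a(H))-\sum_{\substack{i\in H,\ j\notin H\\ j\text{ before }i}}w(a_i,a_j).
\end{equation}
In addition,
\begin{equation}\label{eq:cover}
\Pr[\text{some item is accepted}]\ \ge\ \sum_iF(a_i)-\sum_{i<j}w(a_i,a_j).
\end{equation}
\end{claim}
\begin{proof}
An item with $a$ points that arrives when the total is $s$ is accepted with probability $F(s+a)-F(s)$. Let $d(s)=\Pr[Q=s+1]-\Pr[Q=s+2]$. This equals $\frac16$ for $s=0,1,2$ and vanishes afterwards, so $d$ is nonincreasing. Inserting an earlier item with $b$ points lowers the acceptance probability by
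\begin{align*}
\big(F(s+a)-F(s)\big)-\big(F(s+b+a)-F(s+b)\big)
&=\sum_{k=0}^{a-1}\sum_{m=0}^{b-1}d(s+k+m)\\
&\le\sum_{k=0}^{a-1}\sum_{m=0}^{b-1}d(k+m)=w(a,b).
\end{align*}
If only the items of $H$ were present, their acceptance probabilities would sum to $F(a(H))$. Inserting the other items one at a time gives (\ref{eq:obstruct}). Summing (\ref{eq:obstruct}) over all singletons gives (\ref{eq:cover}), since $w$ is symmetric.
\end{proof}

The next claim compares $F(a(H))$ with the prophet, who obtains an item of $H$ whenever $H$ is nonempty. Fix $r\in[\frac12,\frac56]$. Put $\sigma_a=F(a)-r$ and $\sigma_a^+=\max\{\sigma_a,0\}$, and note that $\sigma_1\le0\le\sigma_2<\sigma_3$.

\begin{claim}\label{clm:surplus}
If all items of $H$ have positive points, then
\[
F(a(H))-r\cdot\mathbf 1[H\ne\emptyset]\ \ge\ \sum_{i\in H}\sigma_{a_i}-\frac1{\sigma_3}\sum_{\substack{i,j\in H\\ i<j}}\sigma_{a_i}^+\sigma_{a_j}^+ .
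\]
\end{claim}
\begin{proof}
Both sides vanish if $H$ is empty, so assume it is not. Call an item \emph{large} if it has at least two points. There are three cases.
\begin{enumerate}
\item $H$ has no large item. The left side is at least $\sigma_1$, and the right side is $|H|\sigma_1\le\sigma_1$.
\item $H$ has one large item, with $a$ points. The left side is at least $\sigma_a$, and the right side is at most $\sigma_a$.
\item $H$ has at least two large items. The left side is $\sigma_3$. The numbers $x_i=\sigma_{a_i}^+/\sigma_3$ lie in $[0,1]$, so Bonferroni's inequality gives
\[
\sum_ix_i-\sum_{i<j}x_ix_j\le1-\prod_i(1-x_i)\le1 .
\]
Hence the right side is at most $\sigma_3$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Competitive Ratio}

We treat both arrival models together. Let $\beta=1$ for arbitrary order and $\beta=\frac12$ for uniformly random order. Suppose that the parameters satisfy
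\begin{equation}\label{eq:balance}
\sigma_3=1-r=\beta\mu,\qquad\text{where }\ \mu=\tfrac12z_1+\tfrac56z_2+z_3 .
\end{equation}
Write $B=\sigma_2z_2+\sigma_3z_3$ and $K=2z_2+3z_3$, and define
\begin{align*}
C&=\mu-\tfrac1{12}\big(z_1^2+4z_1z_2+6z_1z_3+4z_2^2+10z_2z_3+6z_3^2\big),\\
g_2(t)&=\Big(\beta-\frac{\sigma_3}2\Big)z_3^2
+\Big(\sigma_2(1-z_3)-\beta\,\frac{2z_1+4z_2-5z_3}6\Big)t
+\Big(\frac{2\beta}3-\frac{\sigma_2^2}{2\sigma_3}\Big)t^2,\\
g_1(t)&=\Big(B-\frac{B^2}{2\sigma_3}-\frac{\beta Kz_1}6\Big)
+\Big(\sigma_1-\beta\,\frac{z_1-K}6\Big)t+\frac\beta6\,t^2 .
\end{align*}

\begin{proposition}\label{prop:good}
Assume (\ref{eq:balance}) and $0<C\le r$. If $g_1(t)\ge0$ and $g_2(t)\ge0$ for all $t\ge0$, then the Random-Quota rule is $(r,C)$-good.
\end{proposition}
\begin{proof}
First let $\ell\ge z$. Every accepted item has rank below $z$. Taking expectations in (\ref{eq:cover}) and using (\ref{eq:moments}),
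\[
A(\ell)\ge\sum_aF(a)z_a-\frac12\sum_{a,b}w(a,b)z_az_b=C .
\]

Now let $\ell<z$. Put $H=\{i:q_i<\ell\}$ and $h_a=|I_a\cap[0,\ell)|$. By (\ref{eq:moments}), the expected number of items of $H$ with $a$ points is $h_a$. The expected number of pairs $i\in H$, $j\notin H$ with $a_i=a$ and $a_j=b$ is at most $h_a(z_b-h_b)$. In random order, $j$ precedes $i$ with probability $\frac12$ independently of the ranks. Claims \ref{clm:obstruct} and \ref{clm:surplus} therefore give $A(\ell)-rP(\ell)\ge\Delta$, where
\[
\Delta=\sum_a\sigma_ah_a-\frac{(\sigma_2h_2+\sigma_3h_3)^2}{2\sigma_3}-\beta W,
\qquad W=\sum_{a,b}w(a,b)\,h_a(z_b-h_b).
\]
We show that $\Delta\ge0$ on each of the three intervals.
\begin{enumerate}
\item $\ell\in I_3$. Here $(h_1,h_2,h_3)=(0,0,t)$ for some $t\ge0$, and $W=t(\mu-t)$. By (\ref{eq:balance}), $\Delta=(\beta-\sigma_3/2)t^2\ge0$.
\item $\ell\in I_2$. Here $(h_1,h_2,h_3)=(0,t,z_3)$ and
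\[
W=z_3\Big(\mu-z_3-\frac{5t}6\Big)+t\cdot\frac{z_1+2z_2-2t}3 .
\]
Expanding and using (\ref{eq:balance}) gives $\Delta=g_2(t)\ge0$.
\item $\ell\in I_1$. Here $(h_1,h_2,h_3)=(t,z_2,z_3)$ and $W=(K+t)(z_1-t)/6$. Thus $\Delta=g_1(t)\ge0$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta=1$ and $r=0.52$, so that $(\sigma_1,\sigma_2,\sigma_3)=(-0.02,\,\frac{47}{150},\,0.48)$. We have $\mu=0.48$, so (\ref{eq:balance}) holds. Also $B=0.0518$, $K=0.33$ and $C=0.48-1.0371/12=0.393575$. Rounding each coefficient down, for $t\ge0$ we get
\[
g_2(t)\ge0.000076-0.0115\,t+0.56\,t^2,\qquad
g_1(t)\ge0.011-0.08\,t+0.166\,t^2 .
\]
The discriminants of these two quadratics are $0.00013225-0.00017024$ and $0.0064-0.007304$. Both are negative, so the rule is $(0.52,\,0.393575)$-good by Proposition \ref{prop:good}. Proposition \ref{prop:completion} then gives
\[
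\frac1c=\frac1{0.52}+\ln\frac{0.52}{0.393575}<1.9231+0.2786=2.2017,
\]
and hence $c>0.454$.
\end{proof}

The following upper bound is proved in Appendix \ref{app:general}.

\begin{proposition}\label{prop:general}
No stopping rule can guarantee a ratio above $700/1501<0.4664$.
\end{proposition}

The Random-Quota rule uses only the marginals, but the random threshold also uses the distribution of the maximum. Abdallah and Wajc \cite[Theorems 1.1 and 1.2]{AW26} prove that $\rho$ is unchanged if rules know only the marginals. They also prove that $\rho$ equals the \emph{price of ignorance}. This is the largest fraction of the fully informed gambler's optimal reward that such rules can guarantee over all pairwise-independent instances. Together with their theorems, our bounds give:

\begin{corollary}
The optimal ratio satisfies $0.454<\rho<0.4664$, and single-threshold rules do not attain it. The same bounds hold for the optimal ratio of rules that know only the marginals, and for the price of ignorance.
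\end{corollary}

\section{Random Arrival Order}

Suppose now that the order is uniformly random and independent of the values. Obstructions are less frequent, so we can give points to more items.

\begin{theorem}
With $(z_1,z_2,z_3)=(1.05,\,0.342,\,0.05)$, the Random-Quota rule is $0.567$-competitive in random order.
\end{theorem}
\begin{proof}
Take $\beta=\frac12$ and $r=0.57$, so that $(\sigma_1,\sigma_2,\sigma_3)=(-0.07,\,\frac{79}{300},\,0.43)$. We have $\mu=0.86$, so (\ref{eq:balance}) holds. Also $B=0.11156$, $K=0.834$ and $C=0.86-3.507756/12=0.567687$. For $t\ge0$,
\[
g_2(t)\ge0.0007-0.018\,t+0.25\,t^2,\qquad
g_1(t)\ge0.024-0.088\,t+0.083\,t^2 .
\]
The discriminants are $0.000324-0.0007$ and $0.007744-0.007968$, and both are negative. Proposition \ref{prop:good} gives $A(\ell)\ge\min\{rP(\ell),C\}\ge C\cdot P(\ell)$, and Observation \ref{obs:tails} completes the proof.
\end{proof}

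\section{Discussion}

Under pairwise independence, a gambler who counts the good items he has passed over can guarantee strictly more than one who uses a single threshold. The exact optimal ratio remains open, within the interval $(0.454,\,0.4664)$. One source of slack is that Proposition \ref{prop:completion} gives the random threshold no credit when it accepts a value well above the threshold. Another is that our parameters do not depend on the joint distribution.

The Random-Quota rule uses the values of rejected items. A seller who posts prices sees only that an offer was declined. It would be interesting to know whether a sequence of posted prices can also attain the optimal ratio.

\appendix

\section{Impossibility Results}

Both results use one family of instances. Its parameters are integers $k_1>\dots>k_m\ge2$, values $1<v_1<\dots<v_m$, a number $J>0$ and a large integer $N$. The first item has value $1$ with certainty. Then come layers $1,\dots,m$, with $N$ items each. An item of layer $j$ has value $v_j$ if it is \emph{active} and $0$ otherwise. The last item is a long shot, with value $JN$ if active and $0$ otherwise.

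Define
\[
b_j=\frac{1-1/N}{k_j(k_j-1)},\qquad
s_j=1-\frac{1-1/N}{k_j-1},\qquad
p_j=s_j+b_j=1-\frac{1-1/N}{k_j}.
\]
Since $k_{j+1}\le k_j-1$ and $k_m\ge2$, we have $p_{j+1}\le s_j$ and $s_m\ge1/N$. Draw $Z$ uniformly from $[0,1]$. Layer $j$ has one active item if $Z\le s_j$, has $k_j$ active items if $s_j<Z\le p_j$, and has none otherwise. Given $Z$, the active sets are independent, and each is uniform among sets of the prescribed size. The long shot is active if $Z\le1/N$.

\begin{claim}\label{clm:layers}
The values are pairwise independent. With $p_{m+1}=0$, as $N\to\infty$,
\[
E[\max_iX_i]=1-p_1+\sum_{j=1}^mv_j(p_j-p_{j+1})+J+O(1/N).
\]
\end{claim}
\begin{proof}
An item of layer $j$ is active with probability $(s_j+k_jb_j)/N=1/N$. Two items of layer $j$ are both active with probability $b_j\frac{k_j(k_j-1)}{N(N-1)}=1/N^2$. If an item after layer $j$ is active, then $Z\le s_j$. Conditioned on that item being active, layer $j$ thus has one uniformly chosen active item, so each of its items is still active with probability $1/N$. This proves pairwise independence.

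Ignoring the long shot, the maximum is $v_j$ when $p_{j+1}<Z\le p_j$, and is $1$ when $Z>p_1$. The long shot adds $(JN-v_m)/N$ to the expectation.
\end{proof}

Below, all numerical values are limits as $N\to\infty$. The errors are $O(1/N)$, uniformly over stopping rules.

\subsection{An Impossibility Result for Single Thresholds}\label{app:threshold}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
Take $(k_1,k_2,k_3)=(6,3,2)$, $(v_1,v_2,v_3)=(\frac65,\frac{36}{25},\frac{25}{17})$ and $J=\frac{15}{17}$. Then $(p_1,p_2,p_3)=(\frac56,\frac23,\frac12)$ and $(b_1,b_2,b_3)=(\frac1{30},\frac16,\frac12)$. By Claim \ref{clm:layers}, the prophet obtains
\[
\frac16+\frac15+\frac6{25}+\frac{25}{34}+\frac{15}{17}=\frac{2836}{1275}.
\]
We show that a single-threshold rule obtains at most $1$. By averaging, we may fix its threshold and its tie-breaking set.

If the rule accepts the sure value, it obtains $1$. If it accepts nothing before the long shot, it obtains at most $J<1$. Otherwise, for some layer $j$, the acceptable items are the active items in a fixed fraction $x$ of layer $j$ and all active items after that layer. The rule gains from a later item only if layer $j$ has a single active item and that item is outside the fixed fraction. Given $Z\le s_j$, this has probability $1-x$, independently of the later items.

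For $j\in\{1,2\}$ the reward is therefore at most
\[
v_j(xs_j+b_j)+(1-x)v_{j+1}p_{j+1}\ \le\ \max\{v_jp_j,\ v_jb_j+v_{j+1}p_{j+1}\}.
\]
This is $\max\{1,\frac1{25}+\frac{24}{25}\}=1$ for $j=1$, and $\max\{\frac{24}{25},\frac6{25}+\frac{25}{34}\}<1$ for $j=2$.

For $j=3$, the fixed fraction contains an active item with probability $\frac12(1-(1-x)^2)$. The reward is
\[
\frac{25}{17}\Big(x-\frac{x^2}2\Big)+\frac{15}{17}(1-x)=1-\frac{25}{34}\Big(x-\frac25\Big)^2\le1.\qedhere
\]
\end{proof}

\subsection{An Impossibility Result for All Stopping Rules}\label{app:general}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Take $(k_1,k_2)=(21,4)$, $(v_1,v_2)=(\frac{21}{20},\frac{133}{100})$ and $J=\frac{133}{150}$. Then $(p_1,p_2)=(\frac{20}{21},\frac34)$ and $(b_1,b_2)=(\frac1{420},\frac1{12})$. By Claim \ref{clm:layers}, the prophet obtains
\[
\frac1{21}+\frac{17}{80}+\frac{399}{400}+\frac{133}{150}=\frac{1501}{700}.
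\]
Fix any stopping rule. Let $\pi_0$ be the probability that it accepts the sure value. Let $\pi_j$ be the probability that it stops in layer $j$, conditioned on $Z\le s_j$.

The observations up to the end of layer $j$ have the same conditional distribution for every value of $Z$ in $[0,s_j]$. So for each such value the rule stops in layer $j$ with probability $\pi_j$. In particular, $\pi_0+\pi_1+\pi_2\le1$. When layer $j$ has $k_j$ active items, the rule reaches it with probability $1-\sum_{i<j}\pi_i$. When the long shot is active, the rule reaches it with probability $1-\pi_0-\pi_1-\pi_2$. The expected reward is thus at most
\[
\pi_0+v_1\big(\pi_1s_1+(1-\pi_0)b_1\big)+v_2\big(\pi_2s_2+(1-\pi_0-\pi_1)b_2\big)+(1-\pi_0-\pi_1-\pi_2)J .
\]
This is a convex combination, with weights $\pi_0$, $\pi_1$, $\pi_2$ and $1-\pi_0-\pi_1-\pi_2$, of
\[
1,\qquad v_1p_1,\qquad v_1b_1+v_2p_2,\qquad v_1b_1+v_2b_2+J .
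\]
We have $v_1p_1=1$, $v_1b_1=\frac1{400}$ and $v_2p_2=v_2b_2+J=\frac{399}{400}$. All four numbers equal $1$, so the rule obtains at most $700/1501$ of the prophet's reward.
\end{proof}

\end{document}
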